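\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, times, enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\theoremstyle{plain}
\newtheorem{thmi}{Theorem}
\numberwithin{equation}{thm}

\newcommand{\MSp}{\mathbf{MSp}}
\newcommand{\MGL}{\mathbf{MGL}}
\newcommand{\BP}{\mathbf{BP}}
\newcommand{\HZ}{\mathbf{H}\mathbb{Z}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zt}{\mathbb Z_{(2)}}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\oH}{\overline H}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Tors}{Tors}

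\begin{document}

\title{The torsion index of symplectic cobordism and formal ternary laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the power of $2$ needed to split symplectic cobordism off complex cobordism in a given range, in topology and over a field. In particular, the torsion of $MSp_n$ has exponent at most $\sqrt{n+3}$. We also show that no finite system of formal laws generates the symplectic cobordism ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
By a theorem of Quillen \cite{Qui69}, the complex cobordism ring $MU_*$ is the Lazard ring. No comparable description of the symplectic cobordism ring $MSp_*$ is known, and the difficulty lies entirely at the prime $2$. Novikov \cite{Nov62} computed $MSp_*[1/2]$, and the forgetful map $MSp\to MU$ has a retraction once $2$ is inverted (see \cite{BM14}). Integrally, Ray \cite{Ray71} found infinitely many indecomposable elements of order $2$, Kochman \cite{Koc93} computed the first hundred groups, and Botvinnik and Kochman \cite{BK94} constructed elements of order $2^r$ for every $r$.

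The torsion-free quotient is unknown as well. To compute it is to decide which systems of Chern numbers belong to stably symplectic manifolds. This problem was studied by Stong \cite{Sto67}, Floyd \cite{Flo71} and Okita \cite{Oki76}, and by Buchstaber \cite{Buh78} through his $2$-valued formal groups.

\medskip

The subject returned with the motivic spectrum $\MSp$ of Panin and Walter \cite{PW18}. The Borel classes of a triple tensor product of symplectic bundles of rank $2$ form a \emph{formal ternary law} \cite{DF21}, that is, four power series in three variables. Coulette, D\'eglise, Fasel and Hornbostel \cite{CDFH} introduced the Walter ring, which classifies these laws. They proposed it as a source of generators and relations for $MSp_*$, and asked whether it is isomorphic to $\MSp^{2*,*}(k)$ for a reasonable field $k$.

Since then, Gigli \cite{Gig25} has found generators for the $\eta$-completed coefficient ring away from $2$. Huang \cite{Hua26} has shown that the ternary law generates the $\eta$-periodic ring, computed by Bachmann and Hopkins \cite{BH20}, after inverting $2$ but not integrally. This leaves two questions. How large are the powers of $2$ which are lost when one inverts $2$? And can one recover the integral ring by adding further series to the ternary law?

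\subsection{Main results}
Our main theorem answers the first question. Let $\tau_{<N}$ denote Postnikov truncation or, over a field, truncation for Morel's homotopy $t$-structure. Let $h=1+\langle-1\rangle\in\GW(k)$ be the hyperbolic plane.

\begin{thmi}[see Theorems \ref{thm:split} and \ref{thm:optimal}]\label{thmi:split}
Let $e\geq1$, and localize at $2$.
\begin{enumerate}
\item Let $N=4^{e+1}-3$. The truncation map $MSp\to\tau_{<N}MSp$, multiplied by an integer $a$, factors through the forgetful map $MSp\to MU$ if and only if $2^e$ divides $a$.
\item Let $k$ be a perfect field of characteristic not $2$, and let $N=2^{2e+1}-2$. The truncation map $\MSp\to\tau_{<N}\MSp$, multiplied by $h^e$, factors through $\MGL$. This fails if $h^e$ is replaced by an element of $\GW(k)$ whose rank is not divisible by $2^e$.
\end{enumerate}
\end{thmi}

We call the least such $a$ the \emph{torsion index} of $MSp$ in the given range, by analogy with the torsion index of a reductive group. Since it increases with the range, the theorem determines it in every range up to a factor $2$: it grows like the square root of the dimension. This has the following consequences in all dimensions.

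\begin{thmi}[see Corollary \ref{cor:top}]\label{thmi:coeff}
Let $n\geq1$, and let $2^e$ be the largest power of $2$ not exceeding $\sqrt{n+3}$.
\begin{enumerate}
\item The torsion subgroup of $MSp_n$ is killed by $2^e$. So is the kernel of $MSp_n(X)\to MU_n(X)$, for every space $X$.
\item Let $M$ be a closed stably complex manifold of dimension $n$. If all Chern numbers of $M$ involving an odd Chern class vanish, then $2^eM$ is complex cobordant to a stably symplectic manifold.
\end{enumerate}
\end{thmi}

The condition in (2) is clearly necessary. Thus the obvious relations between the Chern numbers of symplectic manifolds are complete up to a factor $\sqrt{n+3}$. The motivic version is Corollary \ref{cor:mot}.

Our last result answers the second question in the negative.

\begin{thmi}[see Theorem \ref{thm:generators} and Corollary \ref{cor:laws}]\label{thmi:generators}
Let $g(n)$ be the least number of homogeneous elements which generate the ring $MSp_*/\Tors$ in dimensions $\leq4n$. For large $n$,
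\[
\frac{\sqrt n}{2\log_2n}\leq\log_2g(n)\leq4\sqrt n .
\]
The lower bound also holds for the $\GW(k)$-algebra $\MSp^{2*,*}(k)$, for every perfect field $k$ of characteristic not $2$. Hence neither ring is generated by the coefficients of finitely many homogeneous power series in finitely many variables.
\end{thmi}

So there is no theorem of Quillen's type for symplectic cobordism, even modulo torsion, whichever finite list of series and axioms one adds to those of \cite{CDFH}.

\medskip

The proofs start from the fact that killing a suitable sequence of Ray's elements turns $MSp$ into a sum of Brown--Peterson spectra. In topology this is due to Vershinin \cite{Ver83} (see also \cite{Bot92}); we give a proof which works over a field. Since Ray's elements have order $2$, it easily yields a bound which is linear in $n$ (Lemma \ref{lm:crude}).

The square root comes from two observations. First, the module obtained by killing the first $m$ elements is self-dual, and its top cell lies just inside the range where it looks like a sum of Brown--Peterson spectra. Maps out of it are therefore controlled by homology. Second, the Borel class attached to a tensor product of two line bundles pays for two Ray elements with a single factor $2$. A similar pairing of Ray's elements appears in the Toda brackets of \cite{BK94}. Theorem \ref{thmi:generators} uses in addition a weak form of a theorem of Floyd \cite{Flo71}, for which we give an algebraic proof.

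We do not compute $MSp_*$. We also do not know whether the bounds of Theorem \ref{thmi:coeff} are attained on the coefficient ring, although by \cite{BK94} the first one cannot be replaced by a constant.

\subsection{Plan of the paper}
Section 2 fixes notation common to the topological and motivic settings. In Section 3 we construct Ray's elements and study the modules obtained by killing them. Theorems \ref{thmi:split} and \ref{thmi:coeff} are proved in Section 4, and Theorem \ref{thmi:generators} in Section 5.

\section{On even spectra and characteristic numbers}

\subsection{Even spectra}

\begin{num}
We work at the same time in the category of spectra and in $\SH(k)$, where $k$ is a perfect field of characteristic not $2$. We use motivic notation. In topology, one reads $MU$ for $\MGL$, takes complex points of $\Gm$, $\PP^n$, $\SL_2$ and $\GL_2$, and replaces $\GW(k)$ by $\ZZ$ and $h$ by $2$. Unless we say otherwise, \emph{everything is localized at $2$}.

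Let $T=\PP^1$. We write $X\{j\}=T^{\wedge j}\wedge X$ and $\Pi_jX=[T^{\wedge j},X]$, and call $j$ the \emph{weight}. Put $\kappa=2$ in topology and $\kappa=1$ over $k$. Then $T^{\wedge j}$ is $\kappa j$-connective, and
\begin{equation}\label{eq:vanish}
\Pi_jX=0\quad\text{if $X$ is $(\kappa j+1)$-connective.}
\end{equation}
We use the following standard facts.
\begin{enumerate}[label=(\Alph*)]
\item The ring $\Pi_*\MGL$ is the Lazard ring $L$, and $\Pi_*(\Sigma\MGL)=0$ (\cite{Qui69}, \cite[\S8]{Hoy15}).
\item $\MSp$ is an $E_\infty$-ring with a ring map $\pi:\MSp\to\MGL$. The module $\MSp\wedge B\SL_{2+}$ is free on classes $\beta_j$ of weight $2j$, dual to the powers of the Borel class $y$, and $\pi(y)=-c_2$ \cite{PW18}. The cofiber of the unit of $\MSp$ is $2$-connective. So by Morel's theorem \cite{Mor12}, $\Pi_0\MSp=\GW(k)$, and an element of this ring which is killed by the Hopf map $\eta$ lies in $\Zt h$.
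\item Suppose that $X$ is bounded below and that $\eta$ acts nilpotently on it. If $\MGL\wedge X$ is $s$-connective, then so is $X$. Indeed, the lowest homotopy sheaf of $\MGL\wedge X$ is that of $X$ modulo $\eta$ \cite[Th.~3.8]{Hoy15}.
\end{enumerate}
\end{num}

\begin{df}
A spectrum $X$ is \emph{even} if it is bounded below and $\MGL\wedge X$ is a sum of modules $\MGL\{j\}$, finitely many for each $j$. In this case we put $H_*X=\Pi_*(\HZ\wedge X)$ and $\oH_*X=H_*X/2$.
\end{df}

\begin{num}\label{num:BP}
For even $X$, the group $H_*X=\Pi_*(\MGL\wedge X)\otimes_L\Zt$ is free and satisfies the K\"unneth formula. Moreover $\oH_*X$ is a comodule over $P=\FF[\xi_1,\xi_2,\dots]$, the Hopf algebra of strict automorphisms of the additive formal group, with $\xi_i$ of weight $2^i-1$. Hurewicz images are primitive.

Let $\partial_i$ be the operation dual to $\xi_i$. These operations commute, have square zero and satisfy the Leibniz rule. On the first Chern class $z$ of a line bundle they act by $\partial_iz=z^{2^i}$.

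Let $\BP$ be the Brown--Peterson summand of $\MGL$ (see \cite{Vez01}). It is an even ring spectrum with $\oH_*\BP=P$, and $\BP\wedge X$ is a free $\BP$-module for even $X$. So every linear form on $\oH_jX$ is induced by a map $X\to\BP\{j\}$.
\end{num}

\begin{lm}\label{lm:range}
Let $f$ be a map between even spectra on which $\eta$ acts nilpotently. If $\oH_jf$ is bijective for $j<\nu$, then the cofiber of $f$ is $\kappa\nu$-connective.
\end{lm}

\begin{proof}
By (A), the map $\MGL\wedge f$ is given by a matrix with entries in $L$. It respects the submodules spanned by the generators of weight $<\nu$, and it is invertible on them by Nakayama's lemma. So its cofiber is that of a map between free modules with generators in weights $\geq\nu$, and is $\kappa\nu$-connective. We conclude by (C).
\end{proof}

\subsection{Characteristic numbers}

\begin{num}\label{num:H}
Recall that $H_*\MGL=\Zt[m_1,m_2,\dots]$. Put $\exp(z)=z+\sum m_iz^{i+1}$, and let $\log$ be the inverse series. The Hurewicz map identifies $L$ with the subring generated by the coefficients of
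\[
F(x_1,x_2)=\exp(\log x_1+\log x_2).
\]

The spectrum $\MSp$ is even, and $H:=H_*\MSp=\Zt[b_1,b_2,\dots]$ with $b_n$ of weight $2n$. Put $\gamma(u)=u+\sum b_nu^{n+1}$. The map $H\to H_*\MGL$ is determined by
\begin{equation}\label{eq:gamma}
\gamma(z^2)=-\exp(z)\exp(-z).
\end{equation}
It sends $b_n$ to $m_n^2$ modulo $2$, so it is split injective. We regard an element $f\in H$ as a function $f(\gamma)$ of the series $\gamma$.

Similarly, $\Pi_*(\MGL\wedge\MSp)=L[\delta_1,\delta_2,\dots]$. Here $\delta(u)=u+\sum\delta_nu^{n+1}$ is the series such that $y=\delta(-x\bar x)$ on $\PP^\infty$, where $x$ is the orientation of $\MGL$ and $\bar x$ is its formal inverse.
\end{num}

\begin{df}
We let $R\subset H$ be the Hurewicz image of $\Pi_*\MSp$, and $\Lambda=L\cap H$, the intersection being taken in $H_*\MGL$.
\end{df}

Thus $R\subset\Lambda$. In topology, $R=MSp_*/\Tors$, and $\Lambda$ consists of the complex cobordism classes whose Chern numbers involving an odd Chern class vanish.

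\begin{num}\label{num:Q}
The comodule $\oH=H/2$ is the mod $2$ homology of $MO$, regraded and with $\xi_i$ replaced by $\xi_i^2$. By Thom's computation (see \cite[Ch.~20]{Swi75}), it is isomorphic to $\FF[\xi_1^2,\xi_2^2,\dots]\otimes Q$, where
\[
Q=\FF[\,q_n\mid n\neq2^r-1\,]
\]
is the ring of primitives and $q_n\equiv b_n$ modulo decomposables. The operations $\partial_i$ have odd weight, so they vanish on $\oH$.
\end{num}

\section{Ray's elements}

\subsection{Construction}

\begin{num}
Rescaling the symplectic form defines a map $\mu:\Gm\times B\SL_2\to B\SL_2$. It agrees with the projection on $1\times B\SL_2$, so their difference is a stable map
\[
\bar\mu:\Gm\wedge B\SL_{2+}\longrightarrow B\SL_{2+}.
\]
Evaluating $\bar\mu^*y$ on $\beta_j$ gives an element $\theta_j:\Sigma^{-1}T^{\wedge(2j-1)}\to\MSp$. In topology these are the elements of \cite{Ray71}.
\end{num}

\begin{df}
We put $u_1=\eta$, and $u_i=\theta_{2^{i-1}}$ for $i\geq2$. We let $C_i$ be the cofiber of the module map $u_i:\Sigma^{-1}\MSp\{2^i-1\}\to\MSp$.
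\end{df}

By (A), $u_i$ vanishes in $\MGL\wedge\MSp$. So $C_i$ is even, and $\oH_*C_i$ is free over $\oH$ on $1$ and a class $\sigma_i$ of weight $2^i-1$.

\begin{lm}\label{lm:ray}
We have $hu_i=0$ and $\partial_i\sigma_i=1$.
\end{lm}

\begin{proof}
Both facts are well known for $\eta$. Let $i\geq2$ and $j=2^{i-1}$.

Multiplication by $t$ is an isometry from $(U,t^2\varphi)$ to $(U,\varphi)$, for any symplectic bundle $(U,\varphi)$. So $\bar\mu$ becomes zero after composition with the squaring map of $\Gm$. That map has stable degree $h$, whence $h\theta_j=0$.

Let $Z$ be the pullback of $\det:B\GL_2\to B\Gm$ to $\PP^1$. The standard covering of $\PP^1$ exhibits $Z_+$ as the cofiber of $\bar\mu$. The mod $2$ cohomology of $Z$ in the degrees considered is $\FF[c_1,c_2]/(c_1^2)$. Let $W$ be the cofiber of
\[
\bar\mu\circ\beta_j:\Sigma^{-1}\MSp\{2j+1\}\longrightarrow\MSp\wedge B\SL_{2+}.
\]
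There are module maps $\MSp\wedge Z_+\leftarrow W\to C_i\{2\}$, the second one induced by $y$.

Apply $\oH_*$ and divide by the augmentation ideal of $\oH$; this is compatible with $\partial_i$. The first map becomes injective, and sends the new generator of $W$ to the class dual to $c_1c_2^j$. The second map sends this generator to $\sigma_i$, and on $\oH_*B\SL_2$ it is evaluation on $c_2$. Hence $\partial_i\sigma_i$ is the coefficient of $c_1c_2^j$ in $\partial_ic_2$. In terms of Chern roots,
\[
\partial_i(z_1z_2)=z_1z_2\,(z_1^{2j-1}+z_2^{2j-1})\equiv c_1c_2^j\pmod{2,\ c_1^2}.\qedhere
\]
\end{proof}

\begin{rem}
In particular $\theta_2\neq0$, so $\mu^*y$ is not $\langle t\rangle y$. The rescaling formula announced without proof in Section 5 of the first version of \cite{CDFH} therefore cannot hold for $\MSp$ over $k[t^{\pm1}]$. We do not use it.
\end{rem}

\subsection{Cobordism with singularities}

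\begin{num}
For $m\geq1$ we put
\[
K_m=C_1\wedge_{\MSp}\dots\wedge_{\MSp}C_m,\qquad
\nu_m=2^{m+1}-1,\qquad d_m=\sum_{i=1}^m(2^i-1).
\]
The module $K_m$ has a bottom cell $\iota:\MSp\to K_m$ and a top cell of weight $d_m$. Note that
\begin{equation}\label{eq:key}
d_m=\nu_m-m-1<\nu_m .
\end{equation}
The spectrum $K_m$ is even, and $\eta$ acts nilpotently on it because of the factor $C_1$. The $\oH$-module $\oH_*K_m$ is free on the square-free monomials in $\sigma_1,\dots,\sigma_m$.

The class $\partial_i\sigma_l$ lies in $\oH$, and it vanishes for $l<i$ because it has negative weight. By Lemma \ref{lm:ray} and the Leibniz rule,
\begin{equation}\label{eq:triangular}
\partial_i=\frac{\partial}{\partial\sigma_i}+\sum_{l>i}(\partial_i\sigma_l)\frac{\partial}{\partial\sigma_l}
\quad\text{on }\oH_*K_m,\text{ for }i\leq m.
\end{equation}
\end{num}

\begin{prop}\label{prop:K}
Let $B_m$ be the sum of the spectra $\BP\{j\}$ indexed by a homogeneous basis of the part of $Q$ of weight $<\nu_m$. There is a map $K_m\to B_m$ with $\kappa\nu_m$-connective cofiber. Every element of $Q$ of weight $<\nu_m$ is the Hurewicz image of an element of $\Pi_*K_m$.
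\end{prop}

\begin{proof}
By \eqref{eq:triangular}, the common kernel of $\partial_1,\dots,\partial_m$ on $\oH_*K_m$ is $\oH$. So the primitives of $\oH_*K_m$ are exactly $Q$.

Choose a graded linear retraction $\oH_*K_m\to Q$, and realize its components by a map $K_m\to B_m$ as in \ref{num:BP}. In weights $<\nu_m$ the induced map of comodules is injective on primitives, hence injective. By \ref{num:Q}, source and target have the same dimension in these weights, because $\sigma_i$ and $\xi_i$ have the same weight and $\xi_{m+1}$ has weight $\nu_m$. The first assertion now follows from Lemma \ref{lm:range}.

By \eqref{eq:vanish}, the map $\Pi_jK_m\to\Pi_jB_m$ is onto for $j<\nu_m$. The units of the summands of $B_m$ span its primitives, which gives the second assertion.
\end{proof}

\section{Comparison}

Throughout this section we fix $e\geq1$, and we put
\[
m=2e,\qquad d=d_m,\qquad N=\kappa\nu_m-1.
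\]
So $N=4^{e+1}-3$ in topology and $N=2^{2e+1}-2$ over $k$. Using pointed projective spaces, we define
\[
Y=\PP^{2}\{-1\}\wedge\PP^{4}\{-1\}\wedge\dots\wedge\PP^{2^m}\{-1\}.
\]
This spectrum has finitely many cells, of weights between $0$ and $d$. There is one cell of weight $0$ and one of weight $d$; let $\beta_{\min}$ and $\beta_{\max}$ be their homology classes. They are dual to $z_1\cdots z_m$ and to $z_1^2z_2^4\cdots z_m^{2^m}$.

\subsection{The splitting}

\begin{lm}\label{lm:g}
There is a map of $\MSp$-modules $g:K_m\to\MSp\wedge Y$ which induces an isomorphism on $\oH_0$.
\end{lm}

\begin{proof}
The dual of the module $C_i$ is the fiber of $u_i$, which is a shift of $C_i$. So the dual of $K_m$ is $K_m\{-d\}$, and the dual of $\iota$ is the projection onto the top cell. Module maps $K_m\to\MSp\wedge Y$ thus correspond to elements of $\Pi_d(K_m\wedge Y)$. We need an element whose Hurewicz image involves $\sigma_1\cdots\sigma_m\otimes\beta_{\min}$.

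Since $\BP\wedge Y$ is free, $\Pi_d(\BP\wedge Y)$ contains a class of degree one on the top cell of $Y$. We view it in $\Pi_d(B_m\wedge Y)$, using the summand of weight $0$. By Proposition \ref{prop:K} and the inequality \eqref{eq:key}, it lifts to $\Pi_d(K_m\wedge Y)$. The Hurewicz image of a lift has the form
\[
\omega=1\otimes\beta_{\max}+\dots+\omega_0\otimes\beta_{\min},\qquad\omega_0\in\oH_dK_m.
\]

As $\omega$ is primitive, $(\partial_i\otimes1)\omega=(1\otimes\partial_i)\omega$ for all $i$. Put $\Delta=\partial_1\cdots\partial_m$, an operation of weight $d$. Then $(\Delta\otimes1)\omega=(1\otimes\Delta)\omega$, and for weight reasons this reads
\[
\Delta\omega_0\otimes\beta_{\min}=1\otimes\Delta\beta_{\max}.
\]
In cohomology, $\Delta(z_1\cdots z_m)$ is the Moore determinant $\det(z_l^{2^i})$, which contains the monomial $z_1^2z_2^4\cdots z_m^{2^m}$. So $\Delta\beta_{\max}=\beta_{\min}$, and $\Delta\omega_0=1$. By \eqref{eq:triangular}, $\Delta\omega_0$ is the coefficient of $\sigma_1\cdots\sigma_m$ in $\omega_0$.
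\end{proof}

\begin{thm}\label{thm:split}
There is a map $r:\MGL\to\tau_{<N}\MSp$ such that $r\circ\pi$ is $h^e$ times the truncation map.
\end{thm}

\begin{proof}
Let $\mathcal L$ be the tensor product of the two universal line bundles on $\PP^\infty\times\PP^\infty$. Take the Borel class of the symplectic bundle $\mathcal L\oplus\mathcal L^{-1}$, and restrict it to the stable summand $\PP^\infty\wedge\PP^\infty$. This gives a map
\[
\zeta:\PP^\infty\{-1\}\wedge\PP^\infty\{-1\}\longrightarrow\MSp .
\]
Its image in ordinary cohomology is $(z_1+z_2)^2-z_1^2-z_2^2=2z_1z_2$, so it has degree $2$ on $H_0$. Grouping the $2e$ factors of $Y$ in pairs, we get a module map $\MSp\wedge Y\to\MSp$ of degree $2^e$ on $H_0$. Let $\rho:K_m\to\MSp$ be its composite with $g$.

The module map $\rho\circ\iota$ is multiplication by an element $\alpha\in\GW(k)$, whose rank is $2^e$ times a unit. Since $\eta$ vanishes in $K_m$, we have $\eta\alpha=0$. By (B), $\alpha$ is a unit multiple of $2^{e-1}h=h^e$. After rescaling $\rho$, we may assume that $\rho\circ\iota=h^e$.

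By \ref{num:H}, the map $\BP\wedge\pi$ is a split injection of free $\BP$-modules. Hence the composite $\MSp\to K_m\to B_m$ factors through $\pi$. By Proposition \ref{prop:K}, the map $\tau_{<N}K_m\to\tau_{<N}B_m$ is an equivalence. We let $r$ be the composite
\[
\MGL\longrightarrow B_m\longrightarrow\tau_{<N}B_m\simeq\tau_{<N}K_m\xrightarrow{\ \rho\ }\tau_{<N}\MSp.\qedhere
\]
\end{proof}

\subsection{Optimality}

The lower bound comes from a formal group law which is integral although its exponential is not. Put
\[
O=\Zt[\sqrt2][t_2,\dots,t_m]/(t_2^2,\dots,t_m^2),\qquad
\lambda(u)=\sum_{i=2}^mt_iu^{2^{i-2}}.
\]

\begin{lm}\label{lm:fgl}
Let $\exp(z)=z+\lambda(z^4)/\sqrt2$. The formal group law with this exponential, and the series $-\exp(z)\exp(-z)$, have coefficients in $O$.
\end{lm}

\begin{proof}
Put $s=\lambda(z^4)/\sqrt2$. As the $t_i$ have square zero, $\lambda^2$ is divisible by $2$. So $\sqrt2s$ and $s^2$ lie in $z^4O[z^2]$. This settles the case of $-\exp(z)\exp(-z)=z^2-s^2$.

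Let $x=\exp(z)$. The identity $z^2=x^2-2xs+s^2$ shows, by induction on the degree, that $z^2\in O[[x]]$. Then $\sqrt2z=\sqrt2x-\sqrt2s$ lies in $O[[x]]$ too.

Now let $x_l=\exp(z_l)$ for $l=1,2$. The series $p=2z_1z_2$ lies in $O[[x_1,x_2]]$, and $p^2=4z_1^2z_2^2$. Therefore
\[
(z_1+z_2)^4=(z_1^2+z_2^2+p)^2\equiv z_1^4+z_2^4\pmod{2O[[x_1,x_2]]}.
\]
Since $\lambda$ is additive modulo $2$, the series
\[
F(x_1,x_2)=x_1+x_2+\frac{\lambda((z_1+z_2)^4)-\lambda(z_1^4)-\lambda(z_2^4)}{\sqrt2}
\]
has coefficients in $O$.
\end{proof}

\begin{prop}\label{prop:degree}
The degree on $H_0$ of any map $\alpha:Y\to\MSp$ is divisible by $2^e$.
\end{prop}

\begin{proof}
Let $a$ be this degree. We write cohomology classes of $Y$ as polynomials in $m$ variables, taken modulo the $(2^i+1)$-st power of the $i$-th variable.

The image of $\alpha$ in $(\MGL\wedge\MSp)$-cohomology is a polynomial $\alpha'(x_1,\dots,x_m)$ over $L[\delta_1,\delta_2,\dots]$. Its image in $(\HZ\wedge\MSp)$-cohomology is a polynomial $\alpha''(z_1,\dots,z_m)$ over $H$. The two agree in the cohomology theory $\HZ\wedge\MGL\wedge\MSp$. The coefficient ring of this theory is $H_*\MGL\otimes H$, and there we have
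\[
x_i=\exp(z_i),\qquad\gamma(z^2)=\delta\big(-\exp(z)\exp(-z)\big).
\]

Specialize $\exp$ to the series of Lemma \ref{lm:fgl}, and $\gamma$ to the identity. By that lemma, $L$ and the $\delta_n$ are sent into $O$, so $\alpha'$ acquires coefficients in $O$. On the other hand, $\alpha''$ becomes the image of $\alpha$ in ordinary cohomology, which is $az_1\cdots z_m$. Hence
\[
a\log(x_1)\cdots\log(x_m)
\]
has coefficients in $O$, up to degree $2^i$ in each $x_i$.

Give $t_i$ the weight $2^i-1$. The only non-zero monomial of this weight is $t_i$ itself, because $\sum_{l<i}(2^l-1)<2^i-1$. So the coefficient of $x^{2^i}$ in $\log(x)$ is $-t_i/\sqrt2$ for $2\leq i\leq m$. The coefficient of $x_1x_2^4\cdots x_m^{2^m}$ in the above product is therefore
\[
\pm a\,2^{-(m-1)/2}\,t_2\cdots t_m.
\]
Thus the $2$-adic valuation of $a$ is at least $e-\frac12$, hence at least $e$.
\end{proof}

\begin{thm}\label{thm:optimal}
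Let $\alpha\in\GW(k)$. If $\alpha$ times the truncation map $\MSp\to\tau_{<N}\MSp$ factors through $\pi$, then the rank of $\alpha$ is divisible by $2^e$.
\end{thm}

\begin{proof}
The product of the orientations of the factors is a map $Y\to\MGL$ which is the unit on the bottom cell. Composing with the given factorization, we get a map $Y\to\tau_{<N}\MSp$ which is $\alpha$ on the bottom cell. The cells of $Y$ have weight at most $d$, and $\kappa d<N$. So this map lifts to $\MSp$ by \eqref{eq:vanish}, and Proposition \ref{prop:degree} applies.
\end{proof}

Theorems \ref{thm:split} and \ref{thm:optimal} together prove Theorem \ref{thmi:split}.

\subsection{Torsion and Chern numbers}

\begin{prop}\label{prop:lattice}
In weights $j$ with $\kappa j<N$, we have $2^e\Lambda_j\subset R_j\subset\Lambda_j$.
\end{prop}

\begin{proof}
By \eqref{eq:vanish}, truncation changes neither $\Pi_j\MSp$ nor $\Pi_j(\HZ\wedge\MSp)$. Let $f\in\Lambda_j$, viewed in $\Pi_j\MGL$. Its Hurewicz image is $\pi_*f$, where $f$ is now viewed in $H$. So the Hurewicz image of $r(f)\in\Pi_j\MSp$ is $r_*\pi_*f=2^ef$.
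\end{proof}

\begin{cor}\label{cor:top}
Theorem \ref{thmi:coeff} holds, without localization.
\end{cor}

\begin{proof}
The integer $e$ of that theorem satisfies $e\geq1$ and $n<4^{e+1}-3=N$. Truncation below $N$ does not change $MSp_n(X)$. So by Theorem \ref{thm:split}, the kernel of $MSp_n(X)\to MU_n(X)$ is killed by $2^e$ after localization at $2$. It vanishes after inverting $2$, since $MSp[1/2]$ is a retract of $MU[1/2]$. For a point, the kernel is the torsion subgroup. This proves (1).

The class of the manifold $M$ in (2) lies in $\Lambda$. By Proposition \ref{prop:lattice}, the class of $2^eM$ comes from $MSp_n$ after localization at $2$. The same argument, applied to the retraction $MU[1/2]\to MSp[1/2]$, shows that it does so after inverting $2$. Hence it comes from $MSp_n$.
\end{proof}

\begin{cor}\label{cor:mot}
Let $X$ be a smooth variety over $k$, and suppose that $\dim X-p+q<2^{2e+1}-2$. Then the kernel of $\MSp^{p,q}(X)\to\MGL^{p,q}(X)$, localized at $2$, is killed by $h^e$.
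\end{cor}

\begin{proof}
The Nisnevich cohomological dimension of $X$ is at most $\dim X$. So the group $(\tau_{\geq N}\MSp)^{p,q}(X)$ vanishes, and truncation is injective on $\MSp^{p,q}(X)$. Now apply Theorem \ref{thm:split}.
\end{proof}

\section{Application: formal laws and generators}

We will find a quotient of $H$ in which every element of $\Lambda$ of positive weight is divisible by $2$. Long products of generators are then highly divisible, whereas $R$ contains many elements which are not.

\subsection{Characteristic numbers modulo 2}

For $f\in H$ and a generic series $\delta(u)=u+\sum\delta_nu^{n+1}$, define elements $s_I(f)\in H$ by
\[
f(\delta\circ\gamma)=\sum_I\delta^Is_I(f),
\]
where $\delta^I$ runs through the monomials in the $\delta_n$.

\begin{lm}\label{lm:stable}
If $f\in\Lambda$, then $s_I(f)\in\Lambda$ for all $I$.
\end{lm}

\begin{proof}
Let $\phi(x)=x+\sum\phi_ix^{i+1}$ be a generic series, and let $L[\phi]$ be the polynomial ring on its coefficients. The series $\phi(x)\phi(\bar x)$ is symmetric in $x$ and $\bar x$, and $x+\bar x$ is a power series in $x\bar x$ (see \cite[\S2.3]{CDFH}). So $-\phi(x)\phi(\bar x)=\delta(-x\bar x)$ for a series $\delta$ over $L[\phi]$.

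Replacing $\exp$ by $\phi\circ\exp$ in \eqref{eq:gamma} replaces $\gamma$ by $\delta\circ\gamma$. It also sends $L$ into $L[\phi]$. Hence $\sum\delta^Is_I(f)$ lies in $L[\phi]$.

Modulo $2$ and the augmentation ideal $L_+$, we have $\delta_n\equiv\phi_n^2$. So the $\delta^I$ are part of a basis of $L[\phi]$ over $L$, and each $s_I(f)$ lies in $L$.
\end{proof}

\begin{lm}\label{lm:25}
For $n=2$ and $n=5$, the coefficient of $b_n$ in any $f\in\Lambda$ is even.
\end{lm}

\begin{proof}
We may assume that $f$ has weight $2n$. Let $a$ be the coefficient. By \eqref{eq:gamma}, $f\equiv2a\,m_{2n}$ modulo decomposables. As $2n+1$ is odd, $L$ has a polynomial generator congruent to $m_{2n}$. Therefore $f\in2L_++L_+^2$.

Work over $\Zt[t,t']/(t^2,t'^2)$. Take $\exp(z)=z+tz^2+t'z^4$ if $n=2$, and $\exp(z)=z+tz^4+t'z^8$ if $n=5$. This series is additive modulo $2$, so $L_+$ is sent to multiples of $2$, and $f$ to a multiple of $4$. But $\gamma(u)=u-2tt'u^{n+1}$, so $f$ is sent to $-2a\,tt'$.
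\end{proof}

Let $E=\Zt[t_5,t_7,t_9,\dots]/(t_5^2,t_7^2,t_9^2,\dots)$. Let $\mathrm{ev}:H\to E$ be the ring map which sends $b_n$ to $t_n$ for odd $n\geq5$, and the other $b_n$ to $0$.

\begin{prop}\label{prop:floyd}
If $f\in\Lambda$ has positive weight, then $\mathrm{ev}(f)\in2E$.
\end{prop}

\begin{proof}
Let $X_n$ be the derivation of $H$ defined by
\[
f\big(\gamma\circ(u+tu^{n+1})\big)\equiv f(\gamma)+t\,(X_nf)(\gamma)\pmod{t^2}.
\]
These are the usual generators of the Witt algebra, so $[X_l,X_n]=\pm(n-l)X_{l+n}$.

Taking $\gamma$ to be the identity in the definition of $s_I$, we see that the coefficient of $\delta^I$ in $(X_nf)(\delta)$ is the coefficient of $b_n$ in $s_I(f)$. By Lemmas \ref{lm:stable} and \ref{lm:25}, the derivations $X_2$ and $X_5$ therefore kill the image of $\Lambda$ in $\oH$. Taking repeated brackets with $X_2$, we find that $X_n$ kills it for every odd $n\geq5$.

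Over $E/2$, the series $u+\sum t_nu^{n+1}$ is the composite of the series $u+t_nu^{n+1}$, because all the exponents $n+1$ are even. So $f$ takes the same value on it as on the identity, namely $0$.
\end{proof}

\subsection{The number of generators}

\begin{lm}\label{lm:crude}
Let $m\geq1$, and let $q\in Q$ have weight $<\nu_m$. Then $q$ has a homogeneous lift $\tilde q\in H$ with $2^m\tilde q\in R$.
\end{lm}

\begin{proof}
Since $hu_i=0$, multiplication by $h$ extends to a module map $C_i\to\MSp$. In homology it kills the generator of odd weight, since $H$ lies in even weights. The product of these maps is a map $K_m\to\MSp$. It induces $2^mp$ in homology, where $p:H_*K_m\to H$ is a retraction of $\iota_*$.

By Proposition \ref{prop:K}, some element of $\Pi_*K_m$ has a Hurewicz image $w\in H_*K_m$ congruent to $q$ modulo $2$. We take $\tilde q=p(w)$.
\end{proof}

\begin{thm}\label{thm:generators}
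Let $A$ be a graded ring with $R\subset A\subset\Lambda$. Let $g_A(n)$ be the least number of homogeneous elements which generate the $\Zt$-algebra $A$ in weights $\leq2n$. For large $n$,
\[
\frac{\sqrt n}{2\log_2n}\leq\log_2g_A(n)\leq4\sqrt n.
\]
\end{thm}

\begin{proof}
For the upper bound, use an additive basis. The rank of $A$ in weight $2j$ is at most the number of partitions of $j$, hence at most $\exp(\pi\sqrt{2j/3})$.

For the lower bound, let $m=\lfloor\log_2n\rfloor+1$, so that $2n<\nu_m$. Let $G$ be the image of the part of $A$ of weight $\leq2n$ in $E/2^{m+1}$. By Proposition \ref{prop:floyd}, a product of more than $m$ generators of positive weight vanishes there. So the abelian group $G$ is generated by at most $(g_A(n)+1)^m$ elements, and so is each of its subgroups.

Let $S$ be the set of odd integers less than $2\lfloor\sqrt n\rfloor$ which are not of the form $2^r-1$. Its elements are at least $5$, their sum is at most $n$, and
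\[
|S|\geq\sqrt n-\log_2n-2.
\]
For $J\subset S$ put $q_J=\prod_{j\in J}q_j$. In $E/2$, the element $\mathrm{ev}(q_J)$ is $\prod_{j\in J}t_j$ plus monomials with more factors. So these $2^{|S|}$ elements are linearly independent.

By Lemma \ref{lm:crude}, the group $G$ contains the elements $2^m\mathrm{ev}(\tilde q_J)$. They span an elementary abelian subgroup of rank $2^{|S|}$. Therefore
\[
(g_A(n)+1)^m\geq2^{|S|},
\]
which gives the lower bound for large $n$.
\end{proof}

\begin{cor}\label{cor:laws}
Theorem \ref{thmi:generators} holds, without localization.
\end{cor}

\begin{proof}
The Hurewicz map sends a homogeneous generating set of $MSp_*/\Tors$, or of the $\GW(k)$-algebra $\MSp^{2*,*}(k)$, to a generating set of $R$. So the lower bounds follow from the case $A=R$ of Theorem \ref{thm:generators}. The upper bound for $MSp_*/\Tors$ again comes from an additive basis.

A homogeneous power series in $l$ variables, each of positive cohomological weight, has $O(n^l)$ coefficients of weight $\leq2n$. Finitely many such series thus provide only polynomially many generators.
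\end{proof}

\begin{rem}
The formal ternary law of $\MSp$ has $O(n^3)$ coefficients of weight $\leq2n$. So it does not generate $R$, and the question raised in \cite{CDFH} has a negative answer even modulo torsion. The same holds after adding the Borel classes of any finite number of other tensor constructions. The case $A=\Lambda$ shows likewise that Buchstaber's $2$-valued formal group, enlarged by finitely many further series, cannot generate $\Lambda$.
\end{rem}

\end{document}
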